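\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gm}{\mathfrak m}
\newcommand{\eu}{\mathsf e}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Superintegrable parabolic geometries with prescribed jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
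The solutions of a first BGG operator are parallel for the prolongation
covariant derivative, so every representation comes with its own curvature
obstructions. We ask whether any obstruction survives when the representation
is allowed to grow. The answer is negative for conformal three-manifolds,
projective surfaces, half conformally flat four-manifolds, torsion-free
Grassmannian structures of type $(2,q)$, quaternionic structures, quaternionic
contact structures in dimension at least eleven, and $(2,3,5)$-distributions.
Every finite jet of an analytic geometry of one of these kinds is realized by a
geometry on which a natural series of first BGG operators has, asymptotically, a
positive fraction of the number of solutions on the flat model. For example, no
curvature condition of finite order is necessary for a three-manifold to have a
maximal independent system of conformal Killing tensors. The proof constructs
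meromorphic Darboux coordinates on infinitesimal neighbourhoods of a twistor line.
\end{abstract}

\section{Introduction}

Let $(\cG,\om)$ be a regular normal parabolic geometry of type $(G,P)$ on a
manifold $M$, see \cite{CS}. Each irreducible $G$-module $\bV$ gives an
overdetermined invariant equation on $M$, the first BGG equation \cite{CSS,CD}.
Killing tensors, conformal Killing tensors and twistor spinors solve equations of
this kind. Following the general procedure of \cite{BCEG}, Hammerl, Somberg,
Sou\v cek and \v Silhan \cite{HSSS} identified the solutions with the parallel
sections of a natural connection on the tractor bundle, the prolongation
covariant derivative. Hence there are at most $\dim\bV$ independent solutions,
and the curvature of this connection and its derivatives obstruct their existence.

These obstructions have to be computed anew for each $\bV$. In applications,
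however, $\bV$ is often not known in advance: one wants to know whether a
geodesic flow has polynomial integrals of \emph{some} degree. It is therefore
natural to look for necessary curvature conditions which do not depend on $\bV$,
at least for geometries with very many solutions.

Several known results make such conditions plausible. Sufficiently many
infinitesimal automorphisms force the curvature to vanish \cite{KT}. Nontrivial
Killing tensors of a fixed rank are excluded by a generic finite jet of the metric
\cite{KM}. Geometries with integrals of high degree, or with a maximal number of
independent integrals, have been found in special families, see e.g.
\cite{Ki,MS,KSV}. We shall show that, for a large class of parabolic geometries,
there is nevertheless no such condition at all.

We consider the following geometries, grouped by the complexification of the Lie
algebra of $G$. An integer $m$ is attached to each of them.
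\begin{itemize}
\item[(A)] $\mathfrak{sl}(m)$: projective structures on surfaces ($m=3$); half
conformally flat four-manifolds of definite or split signature ($m=4$);
torsion-free Grassmannian structures of type $(2,m-2)$ and quaternionic
structures, in dimension $2m-4$ ($m\geq5$).
\item[(C)] $\mathfrak{sp}(m)$: Riemannian or Lorentzian conformal structures in
dimension three ($m=4$); quaternionic contact structures in dimension $2m-5\geq11$.
\item[(G)] $\g_2$: rank two distributions with growth vector $(2,3,5)$ ($m=6$).
\end{itemize}
In types (A) and (C), the complexified parabolic subgroup is the stabilizer of a
plane in $\C^m$. For even $d>0$ we let $\bV_d$ be the real form of $S^d(\C^m)^*$
in these types, and the $d$-th Cartan power of the adjoint representation in type
(G). In all cases $\dim\bV_d$ is a polynomial of degree $m-1$ in $d$. The first
BGG operator of $\bV_d$ is denoted by $D^{(d)}$. Its solutions are the Killing
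tensors of rank $d$ on a projective surface, and the conformal Killing tensors of
rank $d/2$ on a conformal three-manifold.

\begin{definition}\label{def}
A geometry is {\rm superintegrable at} $x\in M$ if there are a connected
neighbourhood $U$ of $x$ and a constant $c>0$ such that
$$
\dim\Ker D^{(d)}|_U\ \geq\ c\,\dim\bV_d
$$
for all sufficiently large even $d$.
\end{definition}

Thus the parallel sections of the prolongation covariant derivatives span a fixed
fraction of all large tractor bundles in the series. This is the largest possible
order of growth. Our main result is the following theorem, where jets refer to
the underlying geometric structure.

\begin{theorem}\label{main}
Consider a real analytic geometry of type {\rm(A)}, {\rm(C)} or {\rm(G)} on $M$,
a point $x\in M$ and an integer $k$. There is a real analytic geometry of the
same kind on a neighbourhood of $x$ which has the same $k$-jet at $x$ and is
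superintegrable at $x$.
\end{theorem}

\begin{corollary}
If a curvature invariant of finite order vanishes on all superintegrable
geometries of one of these kinds, then it vanishes on all analytic geometries of
that kind.
\end{corollary}

The second result shows that superintegrability cannot be ruled out by solving
any fixed finite set of the equations $D^{(d)}\varphi=0$ either.

\begin{theorem}\label{late}
In types {\rm(A)} and {\rm(C)}, let an integer $d_0$ be given as well. The
geometry in Theorem \ref{main} can be chosen so that $D^{(d)}$ has no nonzero
solution near $x$ for $d\leq d_0$.
\end{theorem}

The proofs use twistor theory \cite{Pen,AHS,Hit,LeB,BE,Biq,HL}. An analytic
geometry in our list is encoded in a neighbourhood of a rational curve, and the
solutions are homogeneous holomorphic functions on a cone over this
neighbourhood. Such neighbourhoods may have no nonconstant meromorphic functions
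\cite{FL}. Examples with many meromorphic functions are given in \cite{Lv,FLS}.
We need to produce functions while prescribing an infinitesimal neighbourhood of
the curve, and while keeping an exactly defined volume form or symplectic form on
the cone. For this we glue Darboux charts by translations which depend on
functions of very high degree. Transition maps of this shape are familiar from
the generalized Legendre transform \cite{LR,Bie}. The use of a separate principal
part at each zero of one coordinate is borrowed from Danielewski surfaces, see
\cite{Fie}.

Section 2 describes the twistor correspondences in the form we need. The
construction is carried out in Section 3, and Theorem \ref{late} is proved in
Section 4. Finally, we spell out the results in conformal, projective and
Grassmann geometry, and give a version for smooth structures. The method uses in
an essential way that the twistor fibres are curves. It does not decide the
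analogous question for projective structures in dimension at least three, or for
conformal Killing tensors in dimension at least four.

\section{Twistor germs}

\subsection{Definitions}

Put $\La=\C^2\setminus\{0\}$ and $C=\PP^1$.

\begin{definition}
A {\rm twistor germ} consists of a germ of a complex manifold $Z$ along an
embedded copy of $C$, a holomorphic principal $\C^*$-bundle $X\to Z$ whose part
over $C$ is $\La$, and the following data, where $m=\dim X$.

(1) A holomorphic form $\Om$ on $X$, homogeneous of weight $\kappa>0$, which is
either a volume form ($m\geq3$) or a symplectic form ($m\geq4$).

(2) An antiholomorphic automorphism $\tau$ of $(X,\La)$ with
$\tau(\lambda p)=\bar\lambda\tau(p)$, $\tau^2=\pm1\in\C^*$ and
$\tau^*\Om=\overline\Om$.
\end{definition}

We write $\eu$ for the Euler field of $X$, $N$ for the normal bundle of $C$ in
$Z$, and $I$ for the ideal sheaf of $C$. Let $\cO(d)$ be the sheaf on $C$ of germs
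of holomorphic functions on $X$ of weight $d$. The sections of
$$
\cO_l(d)=\cO(d)/I^{l+1}\cO(d)
$$
are called \emph{$l$-jets along $C$}. The powers of $I$ filter $\cO_l(d)$, with
quotients $S^iN^*(d)$, $0\leq i\leq l$. Congruences between forms or vector fields
refer to their coefficients. In particular, the differential of an $l$-jet is
defined modulo $I^l$. The conjugation $f\mapsto\overline{f\circ\tau}$ is an
involution in even weights and in weights of the parity of $\kappa$. Its fixed
points are called \emph{real}.

Two twistor germs $X,X'$ \emph{agree to order $l$} if $C$ is covered by open sets
over which there are equivariant isomorphisms of germs $X\to X'$ with the
following properties. They are the identity on $\La$. Modulo $I^{l+1}$, they
coincide on overlaps and intertwine $\tau$ and $\tau'$. Modulo $I^l$, they pull
$\Om'$ back to $\Om$.

\subsection{The twistor germ of a geometry}

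Consider an analytic geometry from our list. We complexify it near $x$, write
$M_\C$ for the complexified manifold, and keep the other notation. Let $E$ be the
smallest filtration component of the standard tractor bundle in types (A) and
(C), and of the adjoint tractor bundle in type (G). It has rank two, and
$D^{(d)}$ acts on sections of $S^dE^*$. We regard these as functions of weight
$d$ on $E\setminus0$.

Let $v$ be a highest weight vector in the model fibre of $E$, with stabilizers
$P_v\subset P$ and $\g_v\subset\g$. Then $E\setminus0=\cG/P_v$. By means of
$\om$, the subspace $\g_v/\gp_v\subset\g/\gp_v$ defines a $\C^*$-invariant
distribution $\cK$ of corank $m$ on $E\setminus0$. It contains no nonzero
vertical vector. We claim that $\cK$ is the kernel of a closed homogeneous form
$\Theta$.

In type (A) we have $TM_\C=\Hom(E,F)$, with $F$ of rank $m-2$, and $\cK$ at
$\pi\in E$ lifts the $\alpha$-plane $\{u:u\pi=0\}$. The curvature of the standard
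tractor connection $\nabla$ annihilates $E$. Indeed, for $m=3$ it has values in
$\g_1$, for $m=4$ this is the meaning of half flatness, and for $m\geq5$ it
follows from the vanishing of the torsion \cite{BE}. Regard $\pi$ as the
tautological section over $E\setminus0$. Then $d^\nabla\nabla\pi=0$, so the
$m$-form $\Theta=\nabla\pi\wedge\dots\wedge\nabla\pi$, formed with the parallel
tractor volume form, is closed. It has kernel $\cK$ and weight $\kappa=m$.

In type (C) put $\kappa=2$, and in type (G) put $\kappa=1$. Then $S^\kappa E$ is
the smallest filtration component of $T^*M_\C$. Let $\theta$ be the pullback of
the tautological one-form under $\pi\mapsto\pi^\kappa$, and put $\Theta=d\theta$.
On $\cG$ we have $\theta=B(v^\kappa,\om)$, where $B$ is the Killing form and
$v^\kappa$ is a highest root vector. These geometries are torsion-free
\cite[Chapter 4]{CS}, so their curvature pairs to zero with $v^\kappa$. Hence
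$\Theta=-\frac12B(v^\kappa,[\om,\om])$, whose kernel is $\cK$.

Thus $\cK$ is integrable. Its local leaf spaces glue to a germ $X$ along
$\La=E_x\setminus0$. The form $\Theta$ descends to a volume form $\Om$ in type
(A), and to a symplectic form $\Om$ otherwise. The conjugation of $M_\C$ and the
real or quaternionic structure of $E$ give $\tau$, with $\tau^*\Om=\overline\Om$
after a constant rescaling of $\Om$. This is the twistor germ of the geometry at $x$.

The next lemma is the Penrose transform in degree zero.

\begin{lemma}\label{penrose}
There is a connected neighbourhood $U$ of $x$ in $M$ such that, for all even
$d>0$, the complexification of $\Ker D^{(d)}|_U$ is $H^0(C,\cO(d))$.
\end{lemma}

\begin{proof}
By \cite{HSSS}, the solutions correspond to the parallel sections of an analytic
connection. So they are analytic, and their germs at $x$ extend to any simply
connected $U$. A holomorphic function of weight $d$ on $\C^2\setminus0$ is a
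polynomial. It therefore suffices to show that a holomorphic section $\varphi$ of
$S^dE^*$ is a solution if and only if it is constant along $\cK$.

Let $\alpha$ be the crossed simple root, and let $Y\in\g_{-1}$ be a root vector
for $-\alpha$. The highest weight of $\bV_d^*$ is orthogonal to $\alpha$, so
$Y\cdot v^d=0$. By Kostant's theorem (see \cite[Section 3.3]{CS}), the dual of the
module inducing the target of $D^{(d)}$ is irreducible, with highest weight vector
$Y\otimes v^d$. Let $\sigma:\cG\to\bV_d$ represent the image of $\varphi$ under the
splitting operator. Then $D^{(d)}\varphi=0$ if and only if
$$
0=\langle\om^{-1}(Y)\sigma+Y\cdot\sigma,v^d\rangle
 =\om^{-1}(Y)\langle\sigma,v^d\rangle
$$
on $\cG$. The function $\langle\sigma,v^d\rangle$ is the pullback of $\varphi$.
As it is $P_v$-invariant, the equation for $Y$ is equivalent to the same equation
for all elements of $\g_v\cap\g_{-1}$. These span $\cK$, except in the
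quaternionic contact case, where they generate $\cK$ under brackets by regularity.
\end{proof}

\subsection{The inverse construction}

\begin{lemma}\label{inverse}
Let $X$ be the twistor germ of a geometry at $x$, and let $k$ be given. If $l$ is
large enough and $X'$ agrees with $X$ to order $l$, then there is an analytic
geometry of the same kind near $x$, with the same $k$-jet at $x$, whose
complexified solutions of $D^{(d)}$ are the functions of weight $d$ on $X'$.
\end{lemma}

\begin{proof}
The bundle $TX|_\La=P\times_{P_v}\g/\g_v$ and the form $\Om$ on it are the same as
for the flat model. Hence $N=\cO_C(1)^{m-2}$ in types (A) and (C), and
$N=\cO_C(1)\oplus\cO_C^3$ in type (G). Since $H^1(C,N)=0$, the deformations of
$C$ in $Z$ form a manifold $\cM$ with tangent space $H^0(C,N)$, and this family is
universal also over non-reduced bases \cite{Kod,Dou}. The pullback of $X$ to the
universal curve is the complement of the zero section in a rank two bundle over
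$\cM$. The evaluation map to $X$ pulls $\Om$ back to a form on it, again denoted
by $\Theta$. In the same way $X'$ gives $\cM'$ and $\Theta'$.

Let $\gm$ be the ideal of the base point of $\cM$. The part of the universal
curve defined by $\gm^{l+1}$ maps to the subspace of $Z$ defined by $I^{l+1}$, so
it can be transported to $Z'$. By universality, the $l$-th infinitesimal
neighbourhoods of the base points of $\cM$ and $\cM'$ are isomorphic, together
with their rank two bundles and conjugations. Extend this to an isomorphism of
germs of bundles which respects the conjugations. Then
$\Theta'\equiv\Theta$ modulo $\gm^l$.

In types (A) and (G), the natural map $M_\C\to\cM$ is a local isomorphism, since
its derivative at $x$ is the same as for the flat model. In type (C), write the
restriction of $\Theta$ to the fibres as $\rho\,d\pi^0\wedge d\pi^1$. The
derivative of $\rho$ in the direction of an invariant vector field $u$ along $\La$
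is given by $d(\iota_u\Om|_\La)$. As in the flat model, $d\rho\neq0$, and $M_\C$ is
identified with the hypersurface $\rho=0$. Changing our isomorphism by terms of
order $l$, we may assume that this is also the hypersurface $\rho'=0$.

In all types we now have a closed form $\Theta'$ on $E\setminus0\to M_\C$,
congruent to $\Theta$ modulo $\gm^{l-1}$. The evaluation map to $X'$ is a
submersion near $E_x\setminus0$, and its fibres are the leaves of $\Ker\Theta'$.
It remains to recognize the geometry.

\emph{Type} (A). We use the classical inverse twistor construction (\cite{Hit}
for $m=3$, \cite{Pen,AHS} for $m=4$, \cite{BE} for $m\geq5$). It says that the
deformations of a rational curve with normal bundle $\cO_C(1)^{m-2}$ in any complex
manifold $Z'$ carry a holomorphic geometry of type (A), whose $\alpha$-surfaces
(geodesics if $m=3$) are the sets of curves through a point of $Z'$. The twistor
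germ of this geometry and $X'$ are two $\C^*$-bundles over $Z'$ with volume forms
of weight $m$. So both are $m$-th roots of the canonical bundle of $Z'$. They are
isomorphic, because $C$ is simply connected.

In the other types put $\theta'=\kappa^{-1}\iota_\eu\Theta'$, so that
$d\theta'=\Theta'$. This form vanishes on the fibres of $E$. In type (C) this is
the equation $\rho'=0$. In type (G) its restriction to a fibre has weight one,
hence is constant, and it annihilates $\eu$. So $\theta'$ is given by a linear map
$S^\kappa E\to T^*M_\C$, injective near $x$.

\emph{Type} (G). The annihilator $H$ of the image is a rank three distribution
with surjective Levi bracket $\La^2H\to TM_\C/H$. The kernel of the bracket is
$\La^2H_1$ for a unique plane field $H_1\subset H$. At $x$, hence nearby, we have
$[H_1,H_1]=H$. So $H_1$ is a $(2,3,5)$-distribution.

\emph{Type} (C). For $m=4$, the images of the squares form the null cone of a
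conformal structure. Let $m\geq8$. The bundle $TX'/\C^*$ restricts to
$\cO_C(1)^m$ on $C$, hence also on the curve of every nearby $y\in M_\C$. In the
resulting trivialization over the cone of this curve, $\Om'$ is constant, and the
tangent planes of the cone form a constant isotropic plane. These are the data of
the flat model. Therefore the annihilator $H$ of the image of $S^2E$ has, at every
$y$, the same Levi bracket as in the flat model. So $H$ is a complexified
quaternionic contact structure.

In the last two types, $\theta'$ is by construction the form $\theta$ of the new
geometry, so $X'$ is its twistor germ. In all types the new structure is obtained
from $\Theta'$ by algebraic operations and a bounded number of derivatives. It
thus has the required $k$-jet for large $l$. It is invariant under conjugation,
and it has the original real form at $x$, hence nearby. Now apply Lemma
\ref{penrose}.
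\end{proof}

\section{Darboux coordinates with poles}

In this section $X$ is an arbitrary twistor germ and $l\geq3$. In the volume case
we put $s=m-1$, $r=1$, and in the symplectic case $s=r=m/2$. For
$z=(z_1,\dots,z_s)$ and $y=(y_1,\dots,y_r)$ let
$$
\Om_0(z,y)=dz_1\wedge\dots\wedge dz_s\wedge dy_1,\qquad\text{resp.}\qquad
\Om_0(z,y)=\sum_i dz_i\wedge dy_i .
$$
Functions $z$ on $X$ determine vector fields $\xi_1,\dots,\xi_r$ by
$$
\iota_{\xi_1}\Om=(-1)^sdz_1\wedge\dots\wedge dz_s,\qquad\text{resp.}\qquad
\iota_{\xi_i}\Om=-dz_i .
$$
If $\Om=\Om_0(z,y)$, then $\xi_i=\partial/\partial y_i$. If the $z_i$ are $l$-jets
along $C$, the $\xi_i$ are defined modulo $I^l$.

We shall first find $z$ and $y$ as jets along the whole of $C$, allowing poles in
$y$. Then we change $X$ so that they become actual functions.

\subsection{The coordinates of positive weight}

\begin{lemma}\label{local}
Let $\xi_1,\dots,\xi_j$ be commuting homogeneous vector fields near a fibre of
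$\La\to C$, linearly independent modulo $T\La$. Let $\Sigma$ be a
$\C^*$-invariant submanifold of codimension $j$ which is transverse to them and
locally contains $\La$. Restriction to $\Sigma$ identifies the $l$-jets $f$
satisfying $\xi_if\in I^l$ for all $i$ with the $l$-jets on $\Sigma$. Each such jet
is represented by a homogeneous function annihilated by all $\xi_i$.
\end{lemma}

\begin{proof}
Flowing out of $\Sigma$ gives coordinates $(\sigma,t_1,\dots,t_j)$, in which $I$ is
generated by the $t_i$ and the ideal of $\La$ in $\Sigma$. A homogeneous function
on $\Sigma$ has a unique extension annihilated by the $\xi_i$, and it is
homogeneous by uniqueness. If $\xi_if\in I^l$ for all $i$, then
$$
f(\sigma,t)-f(\sigma,0)=\sum_it_i\int_0^1(\xi_if)(\sigma,ut)\,du\ \in\ I^{l+1}.
$$
\end{proof}

\begin{lemma}\label{zs}
There are positive even integers $d_1,\dots,d_s$ with $\gcd(d_1,d_2)=2$ and real
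jets $z_i\in H^0(C,\cO_l(d_i))$ with the following properties.

(a) The differentials $dz_1,\dots,dz_s$ are independent at every point of $\La$.

(b) The zeros of $z_1$ on $C$ are simple, and $z_2$ vanishes at none of them.

(c) In the symplectic case, the $z_i$ are locally represented by homogeneous
functions which Poisson commute.
\end{lemma}

\begin{proof}
We choose the $z_j$ inductively. In the symplectic case we also require that
$\xi_1,\dots,\xi_j$ be independent modulo $T\La$ everywhere on $\La$, as long as
$j<s$.

Suppose $z_1,\dots,z_{j-1}$ have been chosen. In the volume case put
$\cA(d)=\cO_l(d)$ and $N'=N$. In the symplectic case let $\cA(d)\subset\cO_l(d)$
consist of the jets with $\xi_if\in I^l$ for $i<j$, and let $N'$ be the quotient
of $N$ by the span of these $\xi_i$. By Lemma \ref{local}, the powers of $I$ filter
the sheaf of vector spaces $\cA(d)$ with quotients $S^iN'^*(d)$, $0\leq i\leq l$.

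For $p\in C$, consider the subsheaf of those $f$ whose differential vanishes on the
fibre over $p$. It has the same quotients, except that the first two are twisted
by $-2p$ and $-p$. For large $d$ none of these bundles has first cohomology,
whatever $p$ is. Hence the differentials of global sections of $\cA(d)$ at any
point of $\La$ fill the cotangent space of $X$, resp. the annihilator of
$\xi_1,\dots,\xi_{j-1}$. In the same way, $H^0(\cA(d))\to H^0(\cO_C(d))$ is
surjective.

The values of $dz_j$ which we must avoid at a given point form a linear subspace
of codimension at least two. In the volume case the codimension is $m-j+1$. In the
symplectic case $\xi_j$ ranges over $W=\bigcap_{i<j}\Ker dz_i$, which has dimension
$m-j+1$ and contains $\xi_1,\dots,\xi_{j-1}$. For $j<s$ we must avoid the span of
these vectors and $T\La$. It meets $W$ in codimension at least $m-2j\geq2$. For
$j=s$ we must only avoid the span of $\xi_1,\dots,\xi_{s-1}$, which has codimension
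two in $W$.

Since $C$ is a curve, the sections taking a forbidden value somewhere lie in a
proper algebraic subset of $H^0(\cA(d))$. For $j\leq2$, condition (b) excludes
another proper algebraic subset. For even $d$ the real sections are Zariski dense,
so we can choose $z_j$ among them. Every sufficiently large even $d$ works, which
allows us to arrange $\gcd(d_1,d_2)=2$. Property (c) follows from the last
assertion of Lemma \ref{local}.
\end{proof}

We fix such jets and denote by $Q\subset C$ the finite set of zeros of $z_1$.
Local representatives of $z$ will always be chosen as in (c).

\subsection{The conjugate coordinates}

Put $w_1=\kappa-\sum d_i$ in the volume case, and $w_i=\kappa-d_i$ in the
symplectic case.

\begin{lemma}\label{ys}
(1) Near every point of $C$, local representatives $\tilde z$ of $z$ can be
completed by functions $\tilde y_i$ of weight $w_i$ so that
$\Om=\Om_0(\tilde z,\tilde y)$.

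(2) There are real meromorphic $(l-1)$-jets $y_i$ of weight $w_i$ along $C$,
whose denominators are powers of $z_1$, such that
$\Om\equiv\Om_0(z,y)$ modulo $I^{l-1}$.
\end{lemma}

\begin{proof}
(1) The commuting fields $\xi_i$ span the tangent spaces of the level sets of
$\tilde z$. The Euler field is not tangent to them, because $z_1$ or $z_2$ is
nonzero. So there is a local $\C^*$-invariant transversal to the level sets. The
flow times $y_j$ from this transversal have weight $w_j$ and satisfy
\begin{equation}\label{transport}
\xi_iy_j=\delta_{ij}.
\end{equation}
In the volume case this gives $\Om=\Om_0(\tilde z,y)$. In the symplectic case,
$\beta=\Om_0(\tilde z,y)-\Om$ is closed, has weight $\kappa$, and satisfies
$\iota_{\xi_i}\beta=0$. Hence
\begin{equation}\label{correct}
\kappa^{-1}\iota_\eu\beta=\sum_jc_j\,d\tilde z_j
\end{equation}
for unique functions $c_j$ of weight $w_j$. The exterior derivative of this
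one-form is $\beta$. So $\tilde y=y+c$ satisfies $\Om_0(\tilde z,\tilde y)=\Om$.

(2) Let $\cA(w)\subset\cO_l(w)$ now consist of the jets with $\xi_if\in I^l$ for
all $i\leq r$. By (b),
$$
t=[z_1^{d_2}:z_2^{d_1}]
$$
is a finite morphism from the $l$-th infinitesimal neighbourhood of $C$ to
$\PP^1$. The $\xi_i$ annihilate $z_1$ and $z_2$. Therefore they induce
$\cO_{\PP^1}$-linear maps from $t_*\cO_l(w)$ to the direct images of the sheaves of
$(l-1)$-jets. Their common kernel $t_*\cA(w)$ is thus coherent, and
$$
t_*\cA(w+\nu d_1d_2)=t_*\cA(w)\otimes\cO_{\PP^1}(\nu).
$$
As $t$ is finite, Serre's vanishing theorem gives
$H^1(C,\cA(w_j+\nu d_1d_2))=0$ for large $\nu$.

Multiply the local solutions $y_j$ of \eqref{transport} by $z_1^{\nu d_2}$. Their
differences form a cocycle in $\cA(w_j+\nu d_1d_2)$, which is a coboundary.
Correcting them by it and dividing by $z_1^{\nu d_2}$, we get global meromorphic
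$l$-jets which satisfy \eqref{transport} modulo $I^l$. This suffices in the volume
case. In the symplectic case $\beta$ is now globally defined modulo $I^l$. So
\eqref{correct} determines global meromorphic $(l-1)$-jets $c_j$, and $y+c$
satisfies the required congruence. Finally, $\Om_0(z,y)$ is linear in $y$, so we
may replace $y$ by its average with its conjugate.
\end{proof}

\subsection{The principal parts}

Near the fibre over $q\in Q$ we choose a $d_2$-th root $\zeta$ of $z_2$. It has
weight one.

\begin{lemma}\label{principal}
For each $q\in Q$ there are Laurent polynomials
$$
p_{q,i}\in\C[z_1^{\pm1},\zeta^{\pm1},z_3,\dots,z_s],\qquad 1\leq i\leq r,
$$
of weight $w_i$, such that the translation $(z,y)\mapsto(z,y-p_q)$ preserves
$\Om_0$ exactly and the $(l-2)$-jet $y-p_q$ is holomorphic at $q$. They can be
chosen so that $p_{\tau q}$ is conjugate to $p_q$.
\end{lemma}

\begin{proof}
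By (b), the functions $z_1,\zeta$ are coordinates on $\La$ near the fibre over $q$.
Hence the $\xi_i$ are independent modulo $T\La$ there. Choose $(\tilde z,\tilde y)$
as in Lemma \ref{ys}(1) and put $u=y-\tilde y$. Contracting the congruence of Lemma
\ref{ys}(2) with $\xi_i$ gives $\xi_iu_j\equiv0$ modulo $I^{l-1}$. Apply Lemma
\ref{local} after clearing denominators. It shows that each $u_j$ is represented,
modulo $I^l$, by a homogeneous function of $\tilde z$ alone, with a pole of finite
order along $\tilde z_1=0$. From now on we omit the tildes on $z$.

In the volume case put $S=u_1$. In the symplectic case, the form
$\gamma=\sum u_jdz_j$ has weight $\kappa$ and is closed modulo $I^{l-1}$. Put
$S=\kappa^{-1}\iota_\eu\gamma$. Cartan's formula gives
$u_j\equiv\partial S/\partial z_j$ modulo $I^{l-1}$.

Write $S=g/z_1^\nu$ and set $\zeta=1$. Then $g$ is a holomorphic germ in
$z_1,z_3,\dots,z_s$. In these variables the image of $\La$ is a smooth curve on
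which $z_1$ is a coordinate. Its ideal $J$ and $z_1$ together generate the maximal
ideal. So $(z_1^\nu)+J^l$ contains a power of the maximal ideal, and $g$ is
congruent to a polynomial modulo $(z_1^\nu)+J^l$. The ideal $J$ pulls back into
$I$. Restoring the homogeneity, we obtain a Laurent polynomial $S_q$ such that
$S-S_q$ is holomorphic modulo $I^l$.

Put $p_{q,1}=S_q$, resp. $p_{q,j}=\partial S_q/\partial z_j$. Translation by $p_q$
preserves $\Om_0$, and $y-p_q=\tilde y+(u-p_q)$ is holomorphic modulo $I^{l-1}$.
Since $z$ and $y$ are real, the conjugate of $p_q$ has the same properties at
$\tau q$. We use it there if $\tau q\neq q$, and average it with $p_q$ otherwise.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{germ}
Let $X$ be a twistor germ of dimension $m$, and let $n\geq1$. There is a twistor
germ $X'$ which agrees with $X$ to order $n$ and carries $m$ functionally
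independent holomorphic functions of positive even weights. Two of these weights
have greatest common divisor $2$. In the symplectic case, $m/2$ of the functions
Poisson commute.
\end{theorem}

\begin{proof}
Apply the preceding lemmas with $l=n+2$. Cover $C$ by finitely many small discs,
so that each disc contains at most one point of $Q$ and each point of $Q$ lies in
only one disc. Over a disc which misses $Q$, consider the $n$-jets $(z,y)$. Over
the disc containing $q\in Q$, consider $(z,y-p_q)$. In both cases these are
holomorphic jets which pull $\Om_0$ back to $\Om$ modulo $I^n$; at $q$ this holds
by continuity. In particular their differentials are independent.

On each disc, replace a nonvanishing one of $z_1,z_2$ by a root of weight one.
Choosing representatives of the jets, we get an equivariant chart of $X$ with
values in $\C^*\times\C^{m-1}$. On this space $\C^*$ acts freely, with the weights
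of the coordinates.

We now glue the images of these charts in a new way, by declaring that they all
define \emph{the same} functions $(z,y)$. The transition maps are then composed of
the translations by $\pm p_q$, powers, and extractions of roots. The branch of each
root is fixed by its values on $\La$. The overlaps miss $Q$, so these maps are
holomorphic. They are equivariant, preserve $\Om_0$ and satisfy the cocycle
condition, all exactly. Hence they define a germ $X'$ along $\La$ with a form
$\Om'$.

Complex conjugation of $(z,y)$ lifts to a unique antiholomorphic germ $\tau'$
extending $\tau|_\La$. It is regular over $Q$, because $p_{\tau q}$ is conjugate to
$p_q$. The maps $\tau'^2$ and $\tau^2=\pm1$ agree on $\La$ and preserve $(z,y)$, so
they coincide. Thus $X'$ is a twistor germ. The jets $(z,y)$ were globally defined
and real on $X$. So the old and new transition maps, and also $\tau$ and $\tau'$,
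coincide modulo $I^{n+1}$. This means that $X'$ agrees with $X$ to order $n$.

On $X'$ the functions $z_i$ are holomorphic, and they Poisson commute in the
symplectic case. For large $\nu$, the functions
$z_1^\nu y_j=z_1^\nu(y_j-p_{q,j})+z_1^\nu p_{q,j}$ are holomorphic as well and have
positive weight. The functions $z_i$ and $(z_1^\nu y_j)^2$ have all the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{germ} to the twistor germ of the geometry, with $n$ as large as
Lemma \ref{inverse} requires. Let $f_1=z_1$, $f_2=z_2$, $f_3,\dots,f_m$ be the
resulting functions. Their monomials are linearly independent.

Let $d$ be large and even. There are at least $c_1d^{m-2}$ monomials in
$f_3,\dots,f_m$ of weight at most $d/2$. Since $\gcd(d_1,d_2)=2$, each of them can
be completed to weight $d$ by at least $c_2d$ monomials in $f_1,f_2$. Here
$c_1,c_2>0$ are independent of $d$. So the geometry given by Lemma \ref{inverse}
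has at least $c_1c_2d^{m-1}$ independent solutions of $D^{(d)}$. As $\dim\bV_d$ is
a polynomial of degree $m-1$, it is superintegrable at $x$.
\end{proof}

\section{The absence of solutions in low degrees}

In types (A) and (C) we have $N=\cO_C(1)^{m-2}$, so that
\begin{equation}\label{vanish}
H^0(C,S^iN^*(d))=0\qquad\text{for }i>d.
\end{equation}

\begin{lemma}\label{none}
Let $X$ be a twistor germ with $N=\cO_C(1)^{m-2}$, and let $n,d\geq1$. There is a
twistor germ which agrees with $X$ to order $n$ and satisfies $H^0(C,\cO_l(d))=0$
for all large $l$.
\end{lemma}

\begin{proof}
By \eqref{vanish}, the restriction $H^0(\cO_{l+1}(d))\to H^0(\cO_l(d))$ is
injective for $l\geq d$. Let $\delta$ be the minimum of $\dim H^0(\cO_l(d))$ over
all $l\geq d$ and all germs agreeing with $X$ to order $n$. We may assume that it is
attained by $X$ and $l_0$. Suppose $\delta>0$. The restrictions are then bijective
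for $l\geq l_0$. So there is a nonzero formal function $f$ of weight $d$ along $C$.

Let $t,g_2,\dots,g_{m-1}$ be local coordinates on $Z$, each of which restricts to a
coordinate on $C$. For a local homogeneous function $h$, define a vector field
$\eta_h$ by
$$
\iota_{\eta_h}\Om=dh\wedge dg_2\wedge\dots\wedge dg_{m-1},\qquad\text{resp.}\qquad
\iota_{\eta_h}\Om=-dh .
$$
It preserves $\Om$, and it is $\C^*$-invariant if $h$ has weight $\kappa$.

We may assume $\eta_tf\neq0$. In the volume case $\eta_t$ is a nonvanishing multiple
of $\eu$. In the symplectic case, suppose that $f$ Poisson commutes with all the
coordinates. Then $\eta_f$ is a multiple of $\eu$, so
$\eu f=-\Om(\eta_f,\eu)=0$, which contradicts $d>0$. So a permutation of the
coordinates achieves $\eta_tf\neq0$.

Choose $q\in C$ with $\tau q\neq q$ at which the leading term of $\eta_tf$ along
$C$ is nonzero, and subtract a constant so that $t(q)=0$. Then $\eta_tf$ restricts
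to a nonzero formal series on the hypersurface $t=0$.

Let $h$ be a section of $I^{n+2}\cO(\kappa)$ near $q$. The field $\eta_{h/t}$
vanishes modulo $I^{n+1}$ over a small annulus around $q$. Reglue $X$ over this
annulus by the time $\epsilon$ flow of $\eta_{h/t}$, and do the same with the
conjugate field around $\tau q$. This gives a holomorphic family $X_\epsilon$. For
real $\epsilon$ its members are twistor germs which agree with $X$ to order $n$.

Fix $l\geq l_0$. By the semicontinuity theorem, $H^0(\cO_l(d))$ for $X_\epsilon$ is
the kernel of a matrix depending holomorphically on $\epsilon$. Its dimension is
$\delta$ at $\epsilon=0$ and at least $\delta$ for real $\epsilon$, hence it is
constant near $0$. So the $l$-jet of $f$ extends to a family $f_\epsilon$.
Differentiating the gluing condition at $\epsilon=0$, we see that
$$
\eta_{h/t}f=t^{-1}\eta_hf-t^{-2}h\,\eta_tf
$$
is the difference of an $l$-jet defined outside the two annuli and an $l$-jet
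defined on the disc around $q$. The analogous statement holds at $\tau q$. Thus
there is a global meromorphic $l$-jet of weight $d$, with poles of order at most
two along $t=0$ and its conjugate, whose leading coefficient along $t=0$ is
$-h\,\eta_tf$.

The sheaf of such meromorphic jets is filtered with quotients $S^iN^*(d+4)$. By
\eqref{vanish}, the dimension of its space of sections is bounded independently of
$l$. On the other hand, as $h$ varies, the restrictions of $h\,\eta_tf$ to $t=0$
span an infinite dimensional space of formal series. Their $l$-jets therefore span
spaces of unbounded dimension. This contradiction shows that $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{late}]
Let $d$ be a common multiple of $1,\dots,d_0$, and let $n$ be as large as Lemma
\ref{inverse} requires. First apply Lemma \ref{none}, and choose $l\geq\max(n,d)$
with $H^0(\cO_l(d))=0$. Then apply Theorem \ref{germ} with order $l$. As before, the
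resulting germ gives a superintegrable geometry with the prescribed $k$-jet, and it
still satisfies $H^0(\cO_l(d))=0$. By \eqref{vanish}, a function of weight $d$ with
vanishing $l$-jet is zero. A nonzero function of positive weight at most $d_0$ would
have a power of weight $d$, so there is none.
\end{proof}

\section{Examples}

\subsection{Conformal geometry in dimension three}

For $d=2\nu$, the solutions of $D^{(d)}$ are the trace-free symmetric tensors with
$$
\nabla^{(a_0}K^{a_1\dots a_\nu)_0}=0 .
$$
They are the polynomial first integrals of the (complex) null geodesic flow. On the
flat model they form a space of dimension $\binom{2\nu+3}{3}$. Theorems \ref{main}
and \ref{late}, together with the last assertion of Theorem \ref{germ}, give the
following.

\begin{corollary}
Fix a finite jet of a Riemannian or Lorentzian metric in dimension three, and an
integer $\nu_0\geq1$. The jet is realized by an analytic metric which has no nonzero
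trace-free conformal Killing tensor of rank $1,\dots,\nu_0$, but at least $c\nu^3$
independent ones of every large rank $\nu$, for some $c>0$. Four of them are
functionally independent on the complex null cone, which is the largest possible
number, and two of these four Poisson commute there.
\end{corollary}

In particular these metrics have no conformal Killing fields, so none of the
integrals comes from a symmetry.

\subsection{Projective surfaces}

The geodesics of a projective structure on a surface are the solutions of
$$
y''=A_0(x,y)+A_1(x,y)\,y'+A_2(x,y)\,(y')^2+A_3(x,y)\,(y')^3 .
$$
The quotient of two Killing tensors of the same rank is a first integral which is
rational in $y'$. Hence any finite Taylor polynomials of $A_0,\dots,A_3$ can be
continued to convergent series so that the equation has three functionally
independent Killing tensors, and two independent first integrals rational in $y'$.
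By \cite{FL}, there are also analytic equations with no nonconstant integral of this
kind. It follows that this absence is never forced by a finite jet.

\subsection{Grassmann geometry}

For an almost Grassmannian structure of type $(2,q)$, with $m=q+2\geq4$, the
operator $D^{(d)}$ is the twistor operator
$$
\varphi_{A_1\dots A_d}\longmapsto\nabla_{A'(A_0}\varphi_{A_1\dots A_d)} .
$$
Definition \ref{def} makes sense here without the integrability assumption in our
list. We show that this assumption is exactly what is needed.

\begin{theorem}
An analytic almost Grassmannian structure of type $(2,q)$, or almost quaternionic
structure, which is superintegrable at $x$ belongs to the list {\rm(A)} near $x$.
\end{theorem}

\begin{proof}
The distribution $\cK$ is still defined. The proof of Lemma \ref{penrose} shows that
the solutions are annihilated by $\cK$. Suppose that their differentials span at most
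$m-1$ dimensions at every point of $E\setminus0$. Choose a point $\pi\in E_y$ where
this span has maximal dimension and some solution is nonzero. Near $\pi$, after
division by a root of that solution, all solutions are functions of the same $m-2$
variables.

If a solution of weight $d$ has vanishing $2d$-jet at $\pi$, then it has vanishing
$d$-jet at $y$, being polynomial of degree $d$ on the fibres. The splitting operator
has order $d$, so the solution is zero by \cite{HSSS}. Hence
$\dim\Ker D^{(d)}=O(d^{m-2})$, contrary to the assumption.

So $\cK$, which has corank $m$, has $m$ independent first integrals on an open set.
By analyticity it is integrable. Thus all $\alpha$-planes are tangent to
$\alpha$-surfaces. This means half flatness for $q=2$, and vanishing of the torsion
for $q\geq3$, see \cite{Pen,BE}.
\end{proof}

\subsection{The case of smooth structures}

Projective structures on surfaces, conformal structures in dimension three and
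$(2,3,5)$-distributions are not subject to any differential equation. For them,
Theorem \ref{main} gives a density statement on a fixed manifold.

\begin{corollary}
Every smooth structure of one of these three kinds on a compact manifold is a
$C^\infty$-limit of smooth structures which are superintegrable at every point of an
open dense subset.
\end{corollary}

\begin{proof}
In local coordinates, let $a$ be the structure near a point $x$. Its $k$-jet at $x$
is that of an analytic structure. Theorem \ref{main} gives a structure $a'$,
superintegrable near $x$, with the same $k$-jet. Let $\chi$ be a cut-off function
equal to one near the origin. As $\epsilon\to0$, the structures
$a+\chi((\,\cdot\,-x)/\epsilon)(a'-a)$ tend to $a$ in the $C^k$-norm. Each of them is
superintegrable on a ball around $x$.

Now run through a countable base $U_1,U_2,\dots$ of the topology. If $U_j$ meets one
of the balls obtained earlier, do nothing. Otherwise make the above change inside
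$U_j$, with $C^{k+j}$-norm less than $2^{-j}\epsilon_0$. The earlier balls are not
affected. The changes converge to a smooth structure which is $\epsilon_0$-close to
$a$ in the $C^k$-norm, and the union of the balls is dense. Both $k$ and
$\epsilon_0$ were arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} Atiyah M. F., Hitchin N. J., Singer I. M.: Self-duality in
four-dimensional Riemannian geometry, Proc. Roy. Soc. London A {\bf 362} (1978),
425--461.

\bibitem{BE} Bailey T. N., Eastwood M. G.: Complex paraconformal manifolds -- their
differential geometry and twistor theory, Forum Math. {\bf 3} (1991), 61--103.

\bibitem{Bie} Bielawski R.: Twistor quotients of hyperk\"ahler manifolds,
arXiv:math/0006142.

\bibitem{Biq} Biquard O.: M\'etriques d'Einstein asymptotiquement sym\'etriques,
Ast\'erisque {\bf 265} (2000).

\bibitem{BCEG} Branson T., \v Cap A., Eastwood M. G., Gover A. R.: Prolongations of
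geometric overdetermined systems, Int. J. Math. {\bf 17} (2006), 641--664.

\bibitem{CD} Calderbank D., Diemer T.: Differential invariants and curved
Bernstein-Gelfand-Gelfand sequences, J. Reine Angew. Math. {\bf 537} (2001), 67--103.

\bibitem{CS} \v Cap A., Slov\'ak J.: Parabolic Geometries I: Background and General
Theory, Mathematical Surveys and Monographs 154, AMS, 2009.

\bibitem{CSS} \v Cap A., Slov\'ak J., Sou\v cek V.: Bernstein-Gelfand-Gelfand
sequences, Ann. Math. {\bf 154} (2001), 97--113.

\bibitem{Dou} Douady A.: Le probl\`eme des modules pour les sous-espaces analytiques
compacts d'un espace analytique donn\'e, Ann. Inst. Fourier {\bf 16} (1966), 1--95.

\bibitem{FL} Falla Luza M., Loray F.: Neighborhoods of rational curves without
functions, arXiv:2003.14212.

\bibitem{FLS} Falla Luza M., Loray F., Sad P.: Non-algebraizable neighborhoods of
curves, arXiv:2407.20206.

\bibitem{Fie} Fieseler K.-H.: On complex affine surfaces with $\C^+$-action,
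Comment. Math. Helv. {\bf 69} (1994), 5--27.

\bibitem{HSSS} Hammerl M., Somberg P., Sou\v cek V., \v Silhan J.: On a new
normalization for tractor covariant derivatives, J. Eur. Math. Soc. {\bf 14} (2012),
1859--1883.

\bibitem{Hit} Hitchin N. J.: Complex manifolds and Einstein's equations, in Twistor
Geometry and Non-Linear Systems, Lecture Notes in Math. 970, Springer, 1982, 73--99.

\bibitem{HL} Hwang J.-M., Li Q.: Lines on holomorphic contact manifolds and a
generalization of $(2,3,5)$-distributions to higher dimensions, Nagoya Math. J.
{\bf 251} (2023).

\bibitem{Ki} Kiyohara K.: Two-dimensional geodesic flows having first integrals of
higher degree, Math. Ann. {\bf 320} (2001), 487--505.

\bibitem{Kod} Kodaira K.: A theorem of completeness of characteristic systems for
analytic families of compact submanifolds of complex manifolds, Ann. Math. {\bf 75}
(1962), 146--162.

\bibitem{KSV} Kress J., Sch\"obel K., Vollmer A.: Algebraic conditions for conformal
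superintegrability in arbitrary dimension, arXiv:2006.15696.

\bibitem{KM} Kruglikov B., Matveev V. S.: The geodesic flow of a generic metric does
not admit nontrivial integrals polynomial in momenta, Nonlinearity {\bf 29} (2016),
1755--1768.

\bibitem{KT} Kruglikov B., The D.: The gap phenomenon in parabolic geometries,
J. Reine Angew. Math. {\bf 723} (2017), 153--215.

\bibitem{LeB} LeBrun C.: $\mathcal H$-space with a cosmological constant, Proc. Roy.
Soc. London A {\bf 380} (1982), 171--185.

\bibitem{LR} Lindstr\"om U., Ro\v cek M.: New hyperk\"ahler metrics and new
supermultiplets, Commun. Math. Phys. {\bf 115} (1988), 21--29.

\bibitem{Lv} Lvovski S.: On algebraic and non-algebraic neighborhoods of rational
curves, arXiv:2301.10447.

\bibitem{MS} Matveev V. S., Shevchishin V. V.: Two-dimensional superintegrable metrics
with one linear and one cubic integral, J. Geom. Phys. {\bf 61} (2011), 1353--1377.

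\bibitem{Pen} Penrose R.: Nonlinear gravitons and curved twistor theory, Gen.
Relativity Gravitation {\bf 7} (1976), 31--52.

\end{thebibliography}
\end{document}
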